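# Primary decomposition of powers of generalized binomial edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauh determined the primary decomposition of the generalized binomial edge ideal $I_G$. We extend his theorem to powers. For matrices with at least three rows, a power $I_G^k$ with $k\ge2$ has no embedded primes if and only if $G$ is a forest. For two rows we give the primary decomposition of $I_G^2$ for every graph. It shows that $I_G^2=I_G^{(2)}$ exactly when $G$ is net-free, which settles an open part of a question of Ene, Rinaldo and Terai. We also decide when ordinary and symbolic powers agree for block graphs, and show that the symbolic Rees algebra of $I_G$ need not be finitely generated.

## 1. Introduction

Let $K$ be any field, let $m\ge2$ (Rauh's $d_0$), and let $G$ be a finite simple graph on $V$. Put $R=K[x_{iv}:1\le i\le m,\ v\in V]$, graded by $\deg x_{iv}=\varepsilon_v\in\mathbb N^V$. Write $x_v$ for column $v$, $\mathfrak m_v$ for the ideal of its entries, and $I_{uv}$ for the ideal of 2-minors of $(x_u,x_v)$. The generalized binomial edge ideal $I_G$ is the sum of the $I_{uv}$ over the edges of $G$.

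For a subgraph $H$ of $G$ with vertex set $Y$, put
$$P(H)=\sum_{v\notin Y}\mathfrak m_v+\sum_{u,v\text{ connected in }H}I_{uv}.$$
This ideal is prime over every field [R, Lemma 5]. Call $H$ *saturated* if every vertex outside $Y$ has $G$-neighbours in at least two components of $H$. Rauh [R, Corollary 4 and Theorem 7], extending the case $m=2$ from [HHHKR, O1], proved that
$$I_G=\bigcap_{G[Y]\text{ saturated}}P(G[Y])$$
is the minimal primary decomposition. The symbolic powers are therefore
$$I_G^{(k)}=\bigcap_{G[Y]\text{ saturated}}P(G[Y])^{(k)}.\tag{1}$$
The equality $I_G^k=I_G^{(k)}$ says that (1) is the primary decomposition of $I_G^k$.

The *net* is a triangle with one pendant edge at each vertex. A graph is *net-free* if it has no induced net. A *block graph* is a graph whose blocks are complete.

### Previous results

For the first power, Conca, De Negri and Welker [CDW] strengthened radicality by proving that $I_G$ is Cartwright–Sturmfels. For higher powers, the best results I know are the following.

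* For arbitrary $m$, Shen and Zhu [SZ] proved $I_G^k=I_G^{(k)}$ for paths.
* For $m=2$, equality for all $k$ is known for complete multipartite graphs [O2], closed graphs [EH] and Cohen–Macaulay net-free block graphs [ERT]. It is also known for net-free generalized caterpillars, pendant clique graphs and graphs with two minimal primes [JBR1, JBR2].
* Amalore Nambi and Selvaraja [AS] added, for $m=2$, certain trees with at most two branch vertices, and graphs that become disjoint unions of paths after one edge is deleted.
* For $m=2$, Ene, Rinaldo and Terai [ERT, Question 5.6] asked whether net-freeness characterizes equality, and checked this for $k=2$ on graphs with at most 8 vertices. The answer is negative for $k=3$ [AS]. The case $k=2$ is stated there as open.
* For several families with $m=2$, the symbolic Rees algebra is strongly $F$-regular, and in particular Noetherian [RM, JBR2].

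### New results

**Theorem A.** Let $G$ be any graph, $m\ge2$ and $k\ge1$. Let $a\in\mathbb N^V$ satisfy $a_v\ge k$ for every vertex $v$ on a cycle of $G[\operatorname{supp}a]$. Then $(I_G^k)_a=(I_G^{(k)})_a$. In particular, if $G$ is a forest, then (1) is the primary decomposition of $I_G^k$ for all $k$.

For $k=1$ the condition on $a$ always holds, so Theorem A contains Rauh's decomposition. Its proof uses no Gröbner basis.

**Theorem B.** For $m\ge3$ the following are equivalent:

1. $G$ is a forest.
2. $I_G^k=I_G^{(k)}$ for all $k$.
3. $I_G^k=I_G^{(k)}$ for some $k\ge2$.

For a triangle $\tau$ of $G$ and a vertex set $Y\supseteq\tau$, let $H_{Y,\tau}$ be $G[Y]$ with the three edges of $\tau$ deleted. Let $\mathcal T$ be the set of pairs $(Y,\tau)$ for which the vertices of $\tau$ lie in three different components of $H_{Y,\tau}$, each with at least two vertices. Put
$$Q_{Y,\tau}=P(H_{Y,\tau})+\sum_{u\in\tau}\mathfrak m_u^2 .$$

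**Theorem C.** Let $m=2$ and let $G$ be any graph. Then
$$I_G^2=\bigcap_{G[Y]\text{ saturated}}P(G[Y])^{(2)}\ \cap\bigcap_{\substack{(Y,\tau)\in\mathcal T\\ H_{Y,\tau}\text{ saturated}}}Q_{Y,\tau}\tag{2}$$
is an irredundant intersection of primary ideals. The embedded primes of $I_G^2$ are the ideals $P(H_{Y,\tau})+\sum_{u\in\tau}\mathfrak m_u$ for the pairs in (2); different pairs may give the same prime. In particular, $I_G^2=I_G^{(2)}$ if and only if $G$ is net-free.

**Theorem D.** Let $m=2$, let $G$ be a block graph, and let $k\ge2$. Then $I_G^k=I_G^{(k)}$ if and only if $G$ is net-free.

**Theorem E.** There is a graph $G$ on 34 vertices such that, for every field and every $m\ge2$, the algebra $\bigoplus_{k\ge0}I_G^{(k)}$ is not finitely generated.

We do not classify all graphs with equality for every $k$ when $m=2$, nor list the embedded primes when $m\ge3$.

The use of a general linear form in §3 follows the approach of Conca and Herzog to products of linear ideals [CH]. Theorem E uses the classical ideas of Rees [Re] and Nagata [N]. It also uses pendant edges to fix the directions of columns, as in [AS].

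## 2. Orders of vanishing

The ideals $P(H)$ stay prime under field extension, so their symbolic powers commute with field extension. Equalities, containments and finite generation can therefore be checked over $\overline K$. We assume from now on that $K$ is algebraically closed. The proof in §5.3 that $Q_{Y,\tau}$ is primary works over any field.

Let $X_G$ be the zero set of $I_G$. Write $\operatorname{ord}_pf$ for the order of vanishing of $f$ at a matrix $p=(p_v)_{v\in V}$. The Zariski–Nagata theorem (see [EHo]) says that
$$f\in I_G^{(k)}\iff \operatorname{ord}_pf\ge k\ \text{ for all }p\in X_G .$$
Orders add under multiplication and do not decrease on restriction to a linear subspace. The set $\{p:\operatorname{ord}_pf\ge r\}$ is closed; we call this *semicontinuity*.

**Lemma 1.** If $f$ has degree at most $d$ in $x_u$, and $p,p'$ differ only in column $u$, then $\operatorname{ord}_pf\ge\operatorname{ord}_{p'}f-d$.

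*Proof.* Write $f=\sum_{|\gamma|\le d}(x_u-p'_u)^\gamma f_\gamma$ with $f_\gamma$ independent of $x_u$. Each $f_\gamma$ has order at least $\operatorname{ord}_{p'}f-d$ at $p'$, and has the same order at $p$. ∎

A *configuration* is a matrix $p$ with no zero column. An edge $uv$ is *bad* at $p$ if $p_u,p_v$ are linearly independent. A *cover* at $p$ is a set $S\subseteq V$ meeting every bad edge. For $w\in\mathbb N^V$ write $w(S)=\sum_{v\in S}w_v$. Call $f$ *$(w,k)$-vanishing* if
$$\operatorname{ord}_pf\ge k-w(S)$$
for every configuration $p$ and every cover $S$ at $p$.

**Lemma 2.** Every $f\in(I_G^{(k)})_a$ is $(a,k)$-vanishing.

*Proof.* Replacing the columns of $p$ indexed by $S$ with zero gives a point of $X_G$. Apply Lemma 1 to each of these columns. ∎

Let $M_G(w,k)\subseteq I_G^k$ be the ideal generated by those products of $k$ edge minors whose multidegree is at most $w$. For $k=0$ it is the unit ideal. Its elements are $(w,k)$-vanishing: at most $w(S)$ factors involve a column in $S$, and all other factors vanish at $p$.

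## 3. Proof of Theorem A

We prove the converse of the last observation for forests. For the induction we allow two additional pieces of data.

* Each column is confined to a nonzero subspace $U_v\subseteq K^m$. We work in the polynomial ring $K[U]$, where $U=\prod_vU_v$. Configurations and orders are taken in $U$.
* There is a finite family of *tags* $(v,F)$, with $v\in V$ and $F\subseteq K^m$ a subspace. Repetitions are allowed. A tag is *bad* at $p$ if $p_v\notin F$.

Let $t(p,S)$ be the number of bad tags $(v,F)$ with $v\notin S$. Now call $f$ *$(w,k)$-vanishing* if
$$\operatorname{ord}_pf\ge k-w(S)-t(p,S)$$
for all configurations $p$ and covers $S$.

Let $M(w,k)\subseteq K[U]$ be generated by the products of multidegree at most $w$ having $k$ factors of the following kinds:

* edge minors;
* linear forms $\ell(x_v)$ with $\ell|_F=0$ for a tag $(v,F)$, each tag being used at most once.

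The same count as before shows that the elements of $M(w,k)$ are $(w,k)$-vanishing.

**Proposition 3.** Let $G$ be a forest and $a\ge w$. Every $(w,k)$-vanishing $f\in K[U]_a$ lies in $M(w,k)$.

*Proof.* We induct first on $a(V)+\dim U$, and then on the total number of edges and tags. Assume $k\ge1$.

If $w_v=0$, we may delete all edges and tags at $v$, because $v$ can be added to any cover at no cost. So assume that every vertex carrying an edge or a tag has positive weight. If there are no edges or tags, then $f$ vanishes at all configurations, so $f=0$.

*Cutting.* Suppose $w_z\ge1$ and $\ell$ is a linear form that is nonzero on $U_z$. We claim that
$$f\in M(w,k)_a+\ell(x_z)K[U]_{a-\varepsilon_z}.$$
If $\dim U_z=1$, this holds because $a_z\ge1$. Otherwise replace $U_z$ by $U_z\cap\ker\ell$. The restriction of $f$ is still $(w,k)$-vanishing, so by induction it lies in the image of $M(w,k)$. This proves the claim. After subtracting an element of $M(w,k)_a$, we may thus assume $f=\ell(x_z)g$.

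Let $\mathcal D$ be the finite set of all intersections of the spaces $U_v$ and the tag spaces.

**Case 1: there is a tag $(v,F)$.** If $U_v\subseteq F$, the tag is never bad and can be deleted. Otherwise choose $\ell$ vanishing on $F$ but on no $D\in\mathcal D$ with $D\not\subseteq F$. This is possible since $K$ is infinite. By cutting, assume $f=\ell(x_v)g$.

Delete this tag and put $w'=w-\varepsilon_v$. We show that $g$ is $(w',k-1)$-vanishing for the remaining tags. Induction then applies to $g$, and multiplying by $\ell(x_v)$ gives $f\in M(w,k)$.

Fix $p$ and a cover $S$. Let $t$ count the remaining bad tags at vertices outside $S$.

Suppose $v\in S$. Replace $p_v$ by any vector of $U_v$ outside $\ker\ell$. At the new configuration, $g$ and $f$ have the same order, which is at least
$$k-w(S)-t=k-1-w'(S)-t.$$
Semicontinuity gives the same bound at $p$.

Suppose $v\notin S$, so that $w'(S)=w(S)$. Let $C$ be the component of $v$ in $G-S$. For $y\in C$ we have $p_y=\lambda_yp_v$ with $\lambda_y\ne0$. Let $D\in\mathcal D$ be the intersection of the $U_y$ for $y\in C$ and of the spaces of the remaining tags on $C$ that are not bad at $p$. Then $p_v\in D$.

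* If $D\subseteq F$, the deleted tag is not bad at $p$. Hence $\operatorname{ord}_pg\ge\operatorname{ord}_pf-1\ge k-1-w(S)-t$.
* If $D\not\subseteq F$, take any $d\in D\setminus\ker\ell$ and replace $p_y$ by $\lambda_yd$ for all $y\in C$. The set $S$ is still a cover. At most $t+1$ of the original tags outside $S$ are bad. So $g$ has order at least $k-w(S)-t-1$ there. Such vectors $d$ are dense in $D$, and semicontinuity gives the bound at $p$.

**Case 2: there are no tags.** Let $u$ be a leaf with neighbour $v$. Choose $\ell$ vanishing on no nonzero member of $\mathcal D$. By cutting, assume $f=\ell(x_u)g$.

Then $g$ is $(w,k)$-vanishing. Indeed, given $p$ and $S$, move $p_u$ alone if $u\in S$. If $u\notin S$, move the component of $u$ in $G-S$ as in Case 1. For a general such move, $\ell(x_u)$ is nonzero and $S$ is still a cover, so semicontinuity applies.

If $a_u>w_u$, induction applied to $g$ finishes the proof. So let $a_u=w_u$. Put $w'=w-\varepsilon_u$ and introduce the tag $(v,U_u)$. We check that $g$ is $(w',k)$-vanishing for these data. Fix $p$ and $S$.

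* If $u\notin S$ or $t(p,S)=1$, then $w'(S)+t(p,S)\ge w(S)$, and the bound is already known.
* If $u,v\in S$, then $S\setminus\{u\}$ is a cover, and $w(S\setminus\{u\})\le w'(S)$.
* Otherwise $u\in S$, $v\notin S$ and $p_v\in U_u$. Replace $p_u$ by $p_v$. At the new configuration, $S\setminus\{u\}$ is a cover. Lemma 1 gives
$$\operatorname{ord}_pg\ge k-w(S\setminus\{u\})-(a_u-1)=k-w'(S).$$

By induction, $g$ lies in the ideal $M(w',k)$ formed with the new tag. Generators that do not use the tag already lie in $M(w,k)$. Every other generator has one factor $\lambda(x_v)$ with $\lambda|_{U_u}=0$. On $U$ we have
$$\ell(x_u)\lambda(x_v)=\ell(x_u)\lambda(x_v)-\lambda(x_u)\ell(x_v),$$
which is a linear combination of minors of the edge $uv$. Hence $f=\ell(x_u)g\in M(w,k)$. ∎

From now on $U_v=K^m$ and there are no tags.

**Proof of Theorem A.** Let $f\in(I_G^{(k)})_a$. Let $T$ be a maximal spanning forest of $G[\operatorname{supp}a]$, regarded as a graph on $V$. We show that $f$ is $(a,k)$-vanishing for $T$.

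Let $S$ be a cover for $T$ at $p$. We may assume $a(S)<k$. By hypothesis, $S$ then meets no cycle of $G[\operatorname{supp}a]$. An edge of $G[\operatorname{supp}a]$ outside $T$ closes a cycle with edges of $T$. Those edges avoid $S$, so they are not bad, and hence neither is the closing edge. Therefore $S\cup(V\setminus\operatorname{supp}a)$ is a cover for $G$ of weight $a(S)$. Lemma 2 gives $\operatorname{ord}_pf\ge k-a(S)$.

By Proposition 3, $f\in M_T(a,k)\subseteq I_G^k$. ∎

## 4. Proof of Theorem B

By Theorem A it remains to show that $I_G^k\ne I_G^{(k)}$ when $m\ge3$, $k\ge2$ and $G$ has a cycle. Choose an induced cycle $1,2,\dots,n$. Let $\delta$ be the minor on rows and columns $1,2,3$, and put $f_2=\delta\prod_{j=4}^nx_{1j}$.

Let $p\in X_G$. If at least two of $p_1,\dots,p_n$ vanish, then $\operatorname{ord}_pf_2\ge2$ by multilinearity. Otherwise the nonzero columns of the cycle are indexed by a connected set, so they span a line. Then all first derivatives of $\delta$ vanish at $p$, as does $\delta$. Thus $f_2\in I_G^{(2)}$, and
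$$f=(x_{11}x_{22}-x_{21}x_{12})^{k-2}f_2\in I_G^{(k)}.$$
It has degree $k-1$ in columns $1,2$, degree $1$ in columns $3,\dots,n$, and degree $0$ elsewhere.

Suppose $f\in I_G^k$. Substitute $x_j=(1,y_j,z_j,0,\dots,0)^T$ with $y_1=z_1=0$. With indices modulo $n$, put
$$t_i=(\eta_i,\zeta_i)=(y_{i+1}-y_i,\ z_{i+1}-z_i).$$
The coordinates of $t_2,\dots,t_n$ are independent variables, and $s:=t_1=-(t_2+\dots+t_n)$. The ideal $I_{i,i+1}$ maps into $(\eta_i,\zeta_i)$. The polynomial $f$ maps to $\eta_1^{k-2}\omega$, where $\omega=\eta_1\zeta_2-\eta_2\zeta_1$.

Let $N_j$ be spanned by the products of one coordinate from each of $j$ distinct vectors in the list $t_2,\dots,t_n$, no two consecutive. Let $N'$ be spanned by the coordinates of $t_3,\dots,t_{n-1}$. Only products of edge minors of multidegree at most $\deg f$ are needed to express $f$. Taking the part of degree $k$ after the substitution gives
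$$\eta_1^{k-2}\omega=\sum_{\gamma\in\mathbb N^2,\ |\gamma|\le k-1}s^\gamma\alpha_\gamma,\tag{3}$$
with $\alpha_\gamma\in N_{k-|\gamma|}$, and with $\alpha_\gamma\in N'$ when $|\gamma|=k-1$.

*Claim: $N_j\cap(\eta_1,\zeta_1)=0$ for $j\ge2$.* Let $\alpha$ lie in the intersection. For $2\le i\le n$ write $\alpha=t_i\cdot A_i+B_i$, where the vector $A_i$ and the polynomial $B_i$ do not involve $t_i$. The substitution $t_i\mapsto t_i+s$ kills $s$, hence $\alpha$. Therefore
$$\alpha=(t_2+\dots+t_n)\cdot A_i .$$
For $i<n$ the vector $A_i$ does not involve $t_{i+1}$, so this formula gives $A_{i+1}=A_i$. Thus all $A_i$ are equal and involve no variable. They are homogeneous of degree $j-1>0$, so they vanish. This proves the claim.

Use the coordinates of $s,t_3,\dots,t_n$ as variables, and compare the terms of lowest order in $s$ in (3). The claim shows successively that $\alpha_\gamma=0$ for all $|\gamma|\le k-2$, except possibly for $\gamma_0=(k-2,0)$. Dividing (3) by $\eta_1^{k-2}$ then gives
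$$\omega\in N_2+\eta_1N'+\zeta_1N'.$$
Taking the part bilinear in $\eta$ and $\zeta$, we see that $\omega$ is a combination of products $\eta_i\zeta_j$ with $j\not\equiv i-1,i,i+1\pmod n$.

Define a linear functional on these bilinear forms by
$$\varphi(\eta_i\zeta_{i+1})=1,\qquad\varphi(\eta_i\zeta_i)=-1,\qquad\varphi(\eta_i\zeta_j)=0\ \text{ otherwise}.$$
It respects the relations $\sum\eta_i=\sum\zeta_j=0$, because all row and column sums vanish. It kills the products just listed, but $\varphi(\omega)=1$. This contradiction proves Theorem B. ∎

## 5. Two rows

In this section $m=2$, and $[uv]=x_{1u}x_{2v}-x_{2u}x_{1v}$. A bracket $[uv]$ is irreducible and has order at most 1 at every configuration. A *$w$-matching* is a multiset of edges meeting each vertex $v$ at most $w_v$ times. So $M_G(w,k)$ is generated by the bracket products of the $w$-matchings of size $k$.

### 5.1. Contraction and block graphs

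Let $G$ be a block graph, let $a\ge w$, and let $B$ be a block with at least two vertices and at most one cut vertex. Choose distinct $u,v\in B$ as follows.

* *Leaf case:* $|B|=2$ and $u$ is a leaf.
* *Twin case:* $|B|\ge3$ and neither $u$ nor $v$ is a cut vertex.

Put $\bar G=G-u$. For $f\in R_a$, let $\bar f$ be obtained by substituting $x_v$ for $x_u$. Its degree $\bar a$ has $\bar a_v=a_u+a_v$. Let $\bar w$ be the restriction of $w$, except that $\bar w_v=w_u+w_v$ in the twin case. Then $\bar a\ge\bar w$.

A configuration $q$ for $\bar G$ *extends* to a configuration $p$ for $G$ by $p_u=q_v$. We have $\operatorname{ord}_q\bar f\ge\operatorname{ord}_pf$.

**Lemma 4.** If $\bar f\in M_{\bar G}(\bar w,k)$, then $f\in M_G(w,k)_a+[uv]R_{a-\varepsilon_u-\varepsilon_v}$.

*Proof.* Each $\bar w$-matching lifts to a $w$-matching: in the twin case, distribute the edges at $v$ between $u$ and $v$. Since $a\ge w$, its monomial cofactors also lift, giving products of degree $a$. So some $f_0\in M_G(w,k)_a$ has $\bar f_0=\bar f$. By multihomogeneity, $f-f_0$ vanishes wherever $[uv]$ does, so it is divisible by $[uv]$. ∎

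Call a vertex $y$ *exposed* if it is a cut vertex or $a_y>w_y$.

**Proposition 5.** Let $G$ be a block graph and $a\ge w$. If each block has at most two exposed vertices, then every $(w,k)$-vanishing $f\in R_a$ lies in $M_G(w,k)$.

*Proof.* Induct on $|V|+a(V)$, and assume $k\ge1$. Delete the edges at vertices of weight zero. This preserves the hypotheses, since in a block graph it creates no new cut vertex. If no edge remains, then $f=0$.

Otherwise choose $B,u,v$ as above, with $u$ unexposed in the twin case. The contracted data again have at most two exposed vertices in each block. Indeed, in the leaf case $v$ was a cut vertex or becomes isolated, and in the twin case $\bar a_v-\bar w_v=a_v-w_v$.

A cover at $q$ gives a cover of the same weight at its extension $p$: in the twin case, add $u$ if the cover contains $v$. So $\bar f$ is $(\bar w,k)$-vanishing. By induction and Lemma 4, we may assume $f=[uv]g$.

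Put $w'=w-\varepsilon_u-\varepsilon_v$. We check that $g$ is $(w',k-1)$-vanishing. Let $S$ be a cover at $p$.

* If $u,v\notin S$, use $\operatorname{ord}_p[uv]\le1$.
* If $S$ contains exactly one of $u,v$, move that column so that $[uv]\ne0$, and use semicontinuity.
* If $u,v\in S$ in the leaf case, apply the preceding case to the cover $S\setminus\{u\}$.
* If $u,v\in S$ in the twin case, the columns indexed by $B\setminus S$ are parallel. Move $p_u$ to be parallel to them, if there are any. Then $S\setminus\{u\}$ is a cover, and the second case applies. Since $g$ has degree $w'_u$ in $x_u$, Lemma 1 gives $\operatorname{ord}_pg\ge k-1-w'(S)$.

The exposed vertices for $g$ and $w'$ are the same as before. By induction $g\in M_G(w',k-1)$, so $f\in M_G(w,k)$. ∎

**Proof of Theorem D.** In a block graph, three cut vertices in one block give an induced net. So if $G$ is net-free, Lemma 2 and Proposition 5 with $w=a$ give $I_G^{(k)}=I_G^k$.

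The converse holds for every graph and is due to [ERT]. We give a proof because we need its witness below. Take an induced net with triangle $1,2,3$ and pendant edges $11',22',33'$. Put
$$\theta=[12'][23'][31'].\tag{4}$$
At least two factors vanish at each $p\in X_G$. This is clear if none, or at least two, of $p_1,p_2,p_3$ vanish. If only $p_1$ vanishes, then $[12']$ and $[23']$ vanish, and the other cases are cyclic shifts. Thus $\theta\in I_G^{(2)}$ and $\theta[12]^{k-2}\in I_G^{(k)}$.

The latter polynomial has total degree $2k-1$ in columns $1,2,3$. So every product of $k$ edge brackets that fits its multidegree contains a pendant edge. The substitution $x_{i'}=x_i$ kills all these products, but not $\theta[12]^{k-2}$. ∎

### 5.2. A membership criterion for the square

We use two facts.

**(F1)** For a path from $u$ to $v$, the product of $[uv]$ with one variable from each interior column lies in the ideal generated by the edge brackets of the path. This follows by induction from $x_{iz}[uv]=x_{iv}[uz]+x_{iu}[zv]$.

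**(F2)** Let $b\ge w'$, and let $G'$ be obtained from $G$ by deleting the edges at vertices with $w'_y=0$. If $g\in R_b$ vanishes at every configuration with no bad edge of $G'$, then $g\in M_G(w',1)$. This is Proposition 3 with $k=1$ for a maximal spanning forest of $G'$.

Let $\nu(p)$ be the largest size of a $w$-matching consisting of edges that are bad at $p$.

**Proposition 6.** Let $G$ be any graph, $a\ge w$ and $f\in R_a$. Then $f\in M_G(w,2)$ if and only if $\operatorname{ord}_pf\ge2-\nu(p)$ at every configuration $p$.

*Proof.* Necessity is clear on generators. For sufficiency, induct on $|V|$. Delete the edges at vertices of weight zero; this changes neither side.

*Step 1: reduction to block graphs.* Let $u,v$ be nonadjacent vertices of one block. Adding the edge $uv$ can only increase $\nu$, so the hypothesis persists. We show that it does not change $M_G(w,2)_a$.

There are two internally disjoint $u$–$v$ paths in $G$. The new spanning elements of degree $a$ are $[uv][yz]h$, where $\{uv,yz\}$ is a $w$-matching and $h$ is a monomial. If $yz=uv$, applying (F1) to one factor reduces us to the case where $yz$ is an edge of $G$.

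If $w-\varepsilon_y-\varepsilon_z$ is positive along one of the two paths, (F1) puts $[uv][yz]h$ in $M_G(w,2)$. Otherwise $y$ is interior to one path and $z$ to the other. Use the Plücker relation
$$[uv][yz]=[uy][vz]-[uz][vy].$$
In each product on the right, the two pairs are joined by vertex-disjoint subpaths. Applying (F1) to both subpaths again gives an element of $M_G(w,2)$.

Repeating this step, we may assume that $G$ is a block graph.

*Step 2: contraction.* If $G$ has no edges, then $f=0$. Otherwise choose $B,u,v$ as in §5.1. If $p$ extends $q$, then $uv$ is not bad at $p$. Replacing $u$ by $v$ therefore turns a bad $w$-matching at $p$ into a bad $\bar w$-matching at $q$. So $\bar f$ satisfies the hypothesis for $\bar G$. By induction and Lemma 4, we may assume $f=[uv]g$.

Put $w'=w-\varepsilon_u-\varepsilon_v$ and define $G'$ as in (F2). Let $Z$ be the set of configurations with no bad edge of $G'$. If $g$ vanishes on $Z$, then (F2) finishes the proof.

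If $w_u,w_v\ge2$, then $\nu=0$ on $Z$, so $g$ vanishes on $Z$. Otherwise $u$ or $v$ is isolated in $G'$, so $[uv]\ne0$ on a dense subset of $Z$. Then $g$ vanishes on $Z$ provided that $\nu\le1$ on $Z$. This holds in each of the following situations.

* Exactly one of $w_u,w_v$ equals 1. All bad edges contain that vertex.
* $w_u=w_v=1$ and $u$ is a leaf. All bad edges contain $v$.
* $B$ is a triangle with all weights 1. All bad edges lie in $B$.

In the remaining situation, $w_u=w_v=1$ and $w(B\setminus\{u,v\})\ge2$. Choose $r,r'\in B\setminus\{u,v\}$, possibly equal, with $\varepsilon_r+\varepsilon_{r'}\le w$. Then $[ur][vr']\in M_G(w,2)$.

Let $\sigma$ be the substitution identifying the columns within each component of $G'$. Call the common column on the component containing $B\setminus\{u,v\}$ by the name $x_z$. If $x_u$ is parallel to $x_z$ and $x_v$ is not, then all bad edges contain $v$ and $[uv]\ne0$. So $\sigma(g)$ vanishes there, and $[uz]$ divides $\sigma(g)$. By symmetry, so does $[vz]$.

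Lift $\sigma(g)/([uz][vz])$ to a polynomial $h$ such that $[ur][vr']h$ has the multidegree of $g$. Then $g-[ur][vr']h$ is multihomogeneous and killed by $\sigma$, so it vanishes on $Z$. By (F2) it lies in $M_G(w',1)$. Hence $f\in M_G(w,2)$. ∎

### 5.3. Proof of Theorem C

Throughout, $H=H_{Y,\tau}$ and $Q=Q_{Y,\tau}$.

*The ideal $Q$ is primary.* Grade the domain $A=R/P(H)$ by the three columns of $\tau$. Then $R/Q=\bigoplus_{c\in\{0,1\}^\tau}A_c$. An element with zero component in $A_0$ is nilpotent. Any other element is a non-zero-divisor, as one sees from terms of lowest degree. So $Q$ is primary, with radical $P(H)+\sum_{u\in\tau}\mathfrak m_u$.

*The inclusion $\subseteq$ in (2).* Every edge bracket other than those of $\tau$ lies in $P(H)$. A product of two brackets of $\tau$ lies in $\mathfrak m_u^2$ for some $u\in\tau$. So $I_G^2\subseteq Q$.

*The inclusion $\supseteq$.* Suppose $(Y,\tau)\in\mathcal T$ and $y\notin Y$ has neighbours in at most one component of $H$. Then $(Y\cup\{y\},\tau)\in\mathcal T$ and $Q_{Y\cup\{y\},\tau}\subseteq Q_{Y,\tau}$. So the right side of (2) is unchanged if we intersect over all of $\mathcal T$.

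Let $f$ of degree $a$ lie in the right side. Put $w=a$ and $Y=\operatorname{supp}a$. We verify the criterion of Proposition 6 at a configuration $p$.

If $\nu(p)=0$, then $V\setminus Y$ is a cover of weight 0, and Lemma 2 applies. If $\nu(p)=1$, then any two bad edges of $G[Y]$, equal or not, share a vertex of weight 1. If they all contain one vertex of weight 1, Lemma 2 again applies.

Otherwise the bad edges of $G[Y]$ form a triangle $\tau$ with all weights 1. No edge of $H$ is bad, so the vertices of $\tau$ lie in different components of $H$. We must show $f(p)=0$.

* Suppose $(Y,\tau)\in\mathcal T$. Then $f\in Q$, and $f$ has degree 1 in each column of $\tau$, so $f\in P(H)$. Since $f$ involves only columns in $Y$, we get $f(p)=0$.
* Otherwise some $u\in\tau$ is isolated in $H$. Identify the columns within each component of $H$. By Lemma 2, the image of $f$ vanishes whenever two columns of $\tau$ are parallel, because the third vertex then meets all bad edges of $G[Y]$. So the image is divisible by all three brackets of $\tau$. It has degree 1 in $x_u$, so it is zero. Hence $f(p)=0$.

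Thus $f\in M_G(a,2)\subseteq I_G^2$.

*Irredundancy.* Fix a pair in (2), with $\tau=\{1,2,3\}$. Choose a neighbour $i'$ of each $i\in\tau$ in $H$. These six vertices induce a net. The polynomial $\theta$ of (4) lies in $I_G^{(2)}$ but not in $P(H)$. By its degree, $\theta\notin Q$.

Let $h$ be the product of all $x_{1y}$ with $y\in Y\setminus\tau$, and of all $[yz]$ with $y,z\in Y\setminus\tau$ in different components of $H$. Then $h\notin\sqrt Q$, so $\theta h\notin Q$. We show that $\theta h\in P(H')$ for every other pair $(Y',\tau')\in\mathcal T$, where $H'=H_{Y',\tau'}$.

* If $Y\not\subseteq Y'$, use that $\theta h$ has positive degree in every column of $Y$.
* Suppose $Y\subseteq Y'$ and $\tau'\ne\tau$. The triangles share no edge, since otherwise two vertices of $\tau'$ would be connected in $H'$. At most one of the edges $ii'$ belongs to $\tau'$. So some factor of $\theta$ lies in $P(H')$.
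* Suppose $Y\subsetneq Y'$ and $\tau'=\tau$. Since $H$ is saturated, two of its components are joined in $H'$. So some factor of $h$ lies in $P(H')$.

Hence $Q$ cannot be omitted. Also $\sqrt Q$ is not a minimal prime of $I_G$, since otherwise $Q\supseteq I_G^{(2)}$. So none of the minimal components can be omitted either.

Finally, $\mathcal T$ is nonempty exactly when $G$ has an induced net. ∎

## 6. Proof of Theorem E

The graph has vertices $z,z'$ and $h_i,h_i',c_i,c_i'$ for $1\le i\le8$. Call the sixteen vertices $h_i,h_i'$ *hubs*. The edges are:

* all pairs of hubs except the eight pairs $h_ih_i'$;
* $zh_i$ and $z'h_i'$ for all $i$;
* the pendant edges $h_ic_i$ and $h_i'c_i'$.

By Zariski–Nagata, setting the last $m-2$ rows to zero maps the symbolic Rees algebra onto the one for two rows. So assume $m=2$, and suppose that this algebra is finitely generated.

Let $\mathcal A_N$ consist of the elements of $I_G^{(15N)}$ that are homogeneous of degree $N$ in every hub column. Then $\bigoplus_N\mathcal A_N$ is the degree-zero part of the symbolic Rees algebra for a $\mathbb Z^{16}$-grading. Hence it is finitely generated.

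Let $K[c]$ be the polynomial ring in the sixteen pendant columns, and let $L$ be its fraction field. Put
$$\mathfrak q_i=([zc_i],[z'c_i']),\qquad \mathcal B_N=\bigcap_{i=1}^8\mathfrak q_i^N\,L[x_z,x_{z'}].$$
Let $\psi$ replace each hub column by its pendant column.

*Claim: $\mathcal B_N$ is the $L$-span of $\psi(\mathcal A_N)$.*

Let $f\in\mathcal A_N$. Consider a configuration at which $\mathfrak q_i$ vanishes and each hub column equals its pendant column. The fourteen hubs other than $h_i,h_i'$ form a cover. By Lemma 2 and semicontinuity, $\psi(f)$ has order at least $N$ along the zero set of $\mathfrak q_i$. This ideal is a prime complete intersection in $K[c][x_z,x_{z'}]$, so $\psi(f)\in\mathfrak q_i^N$.

Conversely, let $\Phi\in\mathcal B_N$. After clearing denominators, $\Phi\in\mathfrak q_i^N$ in $K[c][x_z,x_{z'}]$ for all $i$. Let $\Delta$ be the product of the brackets of all pairs of pendant vertices, and put
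$$f=\Phi\,\Delta^{15N}\prod_{h\text{ hub}}x_{1h}^N .$$
We check that $\operatorname{ord}_pf\ge15N$ for $p\in X_G$. This is clear if $\Delta(p)=0$, or if at least fifteen hub columns vanish. If $\Delta(p)\ne0$, each hub column is a multiple of its pendant column, so two nonzero hub columns belong to nonadjacent hubs. In the remaining case, therefore, exactly one pair $h_i,h_i'$ has nonzero columns. Then $\mathfrak q_i$ vanishes at $p$, and the order is at least $14N+N$.

So $f\in\mathcal A_N$, and $\psi(f)$ is $\Phi$ times a nonzero element of $L$. This proves the claim.

It follows that $\bigoplus_N\mathcal B_N$ is finitely generated over $L$. So is its diagonal subalgebra $\bigoplus_{\alpha,N}B(\alpha,N)$. Here $B(\alpha,N)$ is the space of forms of bidegree $(\alpha,\alpha)$ with multiplicity at least $N$ at eight generic points of $\mathbb P^1\times\mathbb P^1$. We claim that
$$B(\alpha,N)=0\ \text{ for }\alpha<2N,\qquad\dim B(2N,N)\le1.\tag{5}$$

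These dimensions can only increase under specialization. So it suffices to prove (5) for one choice of points over an uncountable algebraically closed extension of $K$. Take a smooth curve $C$ of bidegree $(2,2)$; it has genus one. Choose distinct $q_1,\dots,q_8\in C$ such that the degree-zero line bundle $\mathcal O_C(2,2)(-\sum q_i)$ is not torsion.

For $N\ge1$ and $\alpha\le2N$, the bundle $\mathcal O_C(\alpha,\alpha)(-N\sum q_i)$ has negative degree or is nontrivial of degree zero. So it has no nonzero section, and every form in question vanishes on $C$. Dividing by the equation of $C$ replaces $(\alpha,N)$ by $(\alpha-2,N-1)$. Induction on $N$ proves (5).

By (5), $\alpha-2N$ is a nonnegative grading of the diagonal subalgebra. Finite generation makes $\bigoplus_NB(2N+1,N)$ a finitely generated module over $\bigoplus_NB(2N,N)$. By (5) again, $\dim B(2N+1,N)$ is then bounded. But counting linear conditions gives
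$$\dim B(2N+1,N)\ge(2N+2)^2-8\binom{N+1}2=4N+4,$$
a contradiction. ∎
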